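\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\pf{\noindent{\bf Proof }}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cL{\mathcal L}
\def\cS{\mathcal S}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}
\title{Holomorphic extension from the boundary of a convex domain in $\C^n$
into complex lines passing through a finite set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a function $f$ on the boundary of a domain $\Omega\subset\C^n$ extend holomorphically in every complex line meeting a finite set $V$. For the ball, $f$ is known to extend holomorphically in $\Omega$ if it is real-analytic and $V$ consists of two points, or if it is continuous and $V$ consists of $n+1$ independent points. We prove both statements for every bounded convex domain with real-analytic boundary and almost every position of the points. If the boundary is algebraic and $\Omega$ is not an affine image of the ball, then $n$ generic points already suffice for continuous functions, while $n-1$ points never do. Finally, we disprove Agranovsky's conjecture that $n+1$ independent points suffice for an arbitrary smoothly bounded domain.
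\end{abstract}

\section{Introduction and the main results}\label{S:intro}

Boundary values of holomorphic functions can be recognized by their behavior on complex lines. This was found for the ball in \cite{AV} and for general domains in \cite{St}. By \cite{AS}, the lines meeting an open set are enough. This article deals with the lines meeting a finite set.

We first fix the terminology. Let $\Omega\subset\C^n$, $n\ge2$, be a bounded domain, and let $A(\partial\Omega)$ consist of the boundary values of functions continuous in $\overline\Omega$ and holomorphic in $\Omega$. A function $f\in C(\partial\Omega)$ {\it extends in a complex line} $L$ if $f|_{L\cap\partial\Omega}$ has a continuous extension to $L\cap\overline\Omega$ which is holomorphic in $L\cap\Omega$. The family of complex lines meeting a set $V$ is denoted by $\cL_V$. It is {\it sufficient} for a class of functions if every function of this class which extends in all $L\in\cL_V$ belongs to $A(\partial\Omega)$.

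The case of the ball is well understood. The function $|z_1|^2$ shows that one interior point is not enough. Agranovsky \cite{A} proved that any two points of the closed ball suffice for real-analytic functions. Globevnik \cite{G1} extended this to $C^\infty$, and showed that it fails for $C^k$. For continuous functions, $n+1$ affinely independent points of the open ball suffice, by Baracco \cite{B1} ($n=2$) and Globevnik \cite{G2}. Exterior points are treated in \cite{G1,G2,BP}. These proofs use the automorphisms of the ball, or the fact that its linear sections are stationary discs.

It was conjectured in \cite{A} that, for any domain with smooth boundary, $n+1$ affinely independent points of $\overline\Omega$ suffice for continuous functions. Much less is known in this direction. Baracco \cite{B2} carried the two-point theorem over to strictly convex real-analytic domains, but with stationary discs in place of lines. Kytmanov and Myslivets \cite{KM1,KM2} studied finite sets in domains with circular symmetry. Lawrence \cite{L} considered two bundles of parallel lines for certain convex domains in $\C^2$.

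We keep the lines and assume no symmetry. Except in Theorem \ref{T:counter} and its proof, {\it $\Omega$ is a bounded convex domain with real-analytic boundary $M$}. A complex affine image of the unit ball will be called an {\it affine ball}.

Let $a\ne b$ be points of $\overline\Omega$ and let $L$ be the complex line joining them. In an affine coordinate $\zeta$ on $L$, the points become numbers $\alpha,\beta$, and $L\cap\Omega$ becomes a plane domain $D$ with real-analytic boundary. Let $S$ be its Schwarz function: $S$ is holomorphic near $\partial D$, and $S(\zeta)=\overline\zeta$ on $\partial D$.

\begin{definition}\label{D:exc}
The pair $(a,b)$ is exceptional if, for some integer $k\ge1$, the function
$\big((S-\overline\alpha)/(S-\overline\beta)\big)^k$
continues meromorphically from $\partial D$ to $D$.
\end{definition}

\begin{theorem}\label{T:main}
\begin{enumerate}
\item If $a,b\in\overline\Omega$ form a non-exceptional pair, then $\cL_{\{a,b\}}$ is sufficient for real-analytic functions.
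\item If $V\subset\overline\Omega$ lies in no complex hyperplane and contains a non-exceptional pair of points of $\Omega$, then $\cL_V$ is sufficient for continuous functions.
\item If $\Omega$ is not an affine ball, then the exceptional pairs lie in a countable union of proper real-analytic subsets of $\{(a,b)\in\Omega^2:a\ne b\}$.
\end{enumerate}
\end{theorem}

Together with the known results for the ball, this gives:

\begin{corollary}\label{C:main}
For every $\Omega$, almost every pair of points of $\Omega$ suffices for real-analytic functions, and almost every $(n+1)$-tuple suffices for continuous functions. If $\Omega$ is a real ellipsoid, then any $n+1$ affinely independent points of $\Omega$ suffice for continuous functions.
\end{corollary}

The number $n+1$ cannot be lowered for the ball. Among domains with algebraic boundary, the ball turns out to be the only one which needs that many generic points.

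\begin{theorem}\label{T:alg}
Suppose that $M$ lies in the zero set of a nonzero real polynomial, and that $\Omega$ is not an affine ball. Then:
\begin{enumerate}
\item for almost every $(a_1,\dots,a_n)\in\Omega^n$, the family $\cL_{\{a_1,\dots,a_n\}}$ is sufficient for continuous functions;
\item for almost every $(a,b)\in\Omega^2$, the family $\cL_{\{a,b\}}$ is sufficient for $C^\infty$ functions;
\item no set of $n-1$ points of $\Omega$ is sufficient for $C^k$ functions, $k<\infty$.
\end{enumerate}
\end{theorem}

Thus, for such domains in $\C^2$, the two-point theorem holds generically for merely continuous functions. On the other hand, the conjecture is false without a convexity assumption.

\begin{theorem}\label{T:counter}
For every $n\ge2$ there are a bounded star-shaped domain $\Omega\subset\C^n$ with $C^\infty$ boundary and a set $V\subset\Omega$ of $n+1$ affinely independent points such that $\cL_V$ is not sufficient for $C^\infty$ functions.
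\end{theorem}

The plan of the proofs is as follows. The extensions of $f$ in the lines through $a$ and through $b$ are related by an identity involving the Schwarz function. If both extensions are real-analytic along $L$, then a comparison of Taylor coefficients shows that either they are holomorphic or the pair is exceptional. For continuous $f$, the real-analyticity is supplied by the other points of $V$. The idea behind this last step is due to Baracco \cite{B1}, in the case of the ball: the direction in which another bundle extends $f$ makes a full turn along $\partial D$. In Theorem \ref{T:alg} there is no third point to use, and we exploit instead the monodromy of $S$ around a branch point.

\section{Some lemmas}\label{S:lemmas}

Let $\rho$ be a real-analytic defining function of $\Omega$, negative inside. The compact real-analytic hypersurface $M$ contains no segments. Hence
\begin{equation}\label{E:convex}
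\re\sum_j\rho_{z_j}(p)(c_j-p_j)<0,\qquad p\in M,\quad c\in\overline\Omega\setminus\{p\},
\end{equation}
and a complex line through two points of $\overline\Omega$ meets $\Omega$ and is transversal to $M$.

Let $f\in C(M)$, $|f|\le1$, extend in all lines through $a$. The extensions define a function $F_a$. If $a\in\Omega$, it is bounded and continuous on $\overline\Omega\setminus\{a\}$. By Riemann's removable singularity theorem, $f\in A(M)$ as soon as $F_a$ is holomorphic outside a complex hyperplane.

Fix a line $L\ni a$ meeting $\Omega$. Take coordinates $z=(\zeta,z')$ with $L=\{z'=0\}$ and $a=(\alpha,0)$. The nearby lines through $a$ are
$$z'=w(\zeta-\alpha),\qquad w\in\C^{n-1}.$$
Their sections project onto domains $D_w$ in the $\zeta$-plane, with $D_0=D$, and we write $F_a=F_a(\zeta,w)$. Let $x\in\R^m$, $m=2n-2$, be the real coordinates of $w$. Making $x$ complex amounts to replacing $\overline w$ by an independent variable $\widetilde w$.

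Let $\Delta$ be the unit disc, and let $\varphi(\cdot,x):\Delta\to D_w$ be the Riemann map normalized at a fixed point of $D$. The boundaries $\partial D_w$ form a real-analytic family of curves, so $\varphi$ is holomorphic near $\overline\Delta\times\{0\}$ in $\C\times\C^m$. Put
$$g_a(\lambda,x)=F_a(\varphi(\lambda,x),w).$$
With $\lambda=e^{i\theta}$, the variables $(\theta,x)$ are real-analytic coordinates on $M$ near $\partial D\setminus\{a\}$. We call them the {\it $a$-coordinates}.

Solving $\rho=0$ for $\overline\zeta$, we get a function $\cS(\zeta,w,\widetilde w)$, holomorphic near $\partial D\times\{0\}$, with $\overline\zeta=\cS(\zeta,w,\overline w)$ on $\partial D_w$ and $\cS(\zeta,0,0)=S(\zeta)$. For a second point $b=(\beta,0)\in L$, put
$$\tau=\frac{\zeta-\alpha}{\zeta-\beta},\qquad
\sigma=\frac{\cS-\overline\alpha}{\cS-\overline\beta},\qquad
\sigma_0(\zeta)=\sigma(\zeta,0,0).$$
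The point of $M$ given by $\zeta\in\partial D_w$ lies on the line through $b$ with the parameter $\tau w$. The conjugate of this parameter is $\sigma\overline w$.

\begin{lemma}\label{L:jets}
Let $F_a$ and $F_b$ be real-analytic near $D\times\{0\}$. Suppose that their complexifications satisfy
\begin{equation}\label{E:id}
F_a(\zeta,w,\widetilde w)=F_b(\zeta,\tau w,\sigma\widetilde w)
\end{equation}
near $(\zeta_1,0,0)$, where $\zeta_1\in D$ is close to $\partial D$. If $(a,b)$ is not exceptional, then $F_a$ is holomorphic in $(\zeta,w)$ near $D\times\{0\}$.
\end{lemma}

\pf
Write $F_a=\sum A_{\mu\nu}(\zeta)w^\mu\widetilde w^\nu$ and $F_b=\sum B_{\mu\nu}(\zeta)w^\mu\widetilde w^\nu$. The coefficients are holomorphic in $D$. Suppose that some $B_{\mu\nu}$ with $\nu\ne0$ is not identically zero, and choose it with the least $|\mu|+|\nu|$. The terms with $\nu=0$ contribute no powers of $\widetilde w$ to (\ref{E:id}). Hence the coefficients of $w^\mu\widetilde w^\nu$ give
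$$A_{\mu\nu}=B_{\mu\nu}\,\tau^{|\mu|}\sigma_0^{|\nu|}.$$
Thus $\sigma_0^{|\nu|}$ continues meromorphically to $D$, and the pair is exceptional. So $F_b$ does not depend on $\widetilde w$, and by (\ref{E:id}) neither does $F_a$. $\Box$

\medskip
We will use the Fourier--Bros--Iagolnitzer transform in the following form. Let $u$ be continuous in the ball $|y-x^0|\le R$ of $\R^m$, and let $0<\kappa\le1/(4R)$. For $x\in\C^m$ and $\xi\in\R^m\setminus\{0\}$ put
\begin{equation}\label{E:fbi}
Tu(x,\xi)=\int\limits_{|y-x^0|<R}e^{i\xi\cdot(y-x)-\kappa|\xi|(y-x)^2}
\Big(1+i\kappa\frac{\xi\cdot(y-x)}{|\xi|}\Big)u(y)\,dy .
\end{equation}
Then $u(x)=(2\pi)^{-m}\int Tu(x,\xi)\,d\xi$ in the open real ball, in the sense of distributions. This is the Fourier inversion formula with $\xi$ shifted to $\xi+i\kappa|\xi|(y-x)$; see \cite[\S9.6]{H}. In particular, an estimate $|Tu|\le Ce^{-\epsilon|\xi|}$ for $x$ in a convex open set meeting the real ball gives a bounded holomorphic extension of $u$ to this set.

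\begin{lemma}\label{L:wedge}
Let $B=\{|x|\le r\}\subset\R^m$. Let $g(\lambda,x)$ be continuous on $\overline\Delta\times B$ and holomorphic in $\lambda$, with $|g|\le1$. Suppose that for every unit vector $\xi\in\R^m$ there are real-analytic local coordinates $(s,q)\in\R\times\R^m$ on $\partial\Delta\times B$, centered at a point of $\partial\Delta\times\{0\}$, such that:

(a) for small real $q$, the function $s\mapsto g$ extends continuously to a fixed upper half-disc about $s=0$ as a holomorphic function bounded by $1$;

(b) $\xi\cdot\partial x/\partial s>0$ at the center.

\noindent Then, for some $\varepsilon>0$, $g$ extends to a bounded holomorphic function in the wedge
$$W_\varepsilon=\{(\lambda,x):\ |x|<\varepsilon,\ |\im x|<\varepsilon\,\im\theta\},\qquad\lambda=e^{i\theta},$$
continuous up to the edge $\im\theta=0$. The number $\varepsilon$ and the bound do not depend on $g$. They can be kept under perturbations of the coordinates which are uniformly small in a complex neighborhood.
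\end{lemma}

\pf
We may assume $r\le1/4$. Apply (\ref{E:fbi}) in the variable $x$, with $x^0=0$, $R=r$, $\kappa=1$.

Fix a unit vector $\xi_0$ and the corresponding coordinates. Take a smooth function $0\le\chi\le1$ which equals $1$ at the center and is supported in a small neighborhood of it. Deform $\Gamma=\partial\Delta\times B$ by $s\mapsto s+it\chi$, where $t>0$ is small and fixed, and call the result $\Gamma_t$. If $(\mu,y)\in\Gamma_t$ comes from $(\mu^0,y^0)\in\Gamma$, then $y=y^0+it\chi\,\partial x/\partial s+O(t^2\chi^2)$. By (b),
$$\re(i\xi_0\cdot y-y^2)\le-c_0t\chi-|y^0|^2,\qquad c_0>0.$$
The right hand side vanishes only on $K\times\{0\}$, where $K$ is a proper compact subset of $\partial\Delta$. By Runge's theorem there is a polynomial $Q$ with $\re Q<0$ on $K$ and $\re Q>0$ for $|\lambda|\le1/2$. After multiplying $Q$ by a small positive number, we have
\begin{equation}\label{E:phase}
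\re\big(i\xi_0\cdot y-y^2+Q(\mu)\big)<0\quad\mbox{on }\Gamma_t.
\end{equation}
This persists when $y$ is replaced by $y-x$ with small complex $x$, and $\xi_0$ by a nearby unit vector. For $|\lambda|\le1/2$,
$$e^{|\xi|Q(\lambda)}\,Tg(\lambda,x,\xi)=\frac1{2\pi i}\int\limits_{|\mu|=1}
\frac{e^{|\xi|Q(\mu)}\,Tg(\mu,x,\xi)}{\mu-\lambda}\,d\mu .$$
The right hand side is an integral over $\Gamma$. By (a) and Cauchy's theorem in $s$, it can be moved to $\Gamma_t$. Hence $|Tg|\le Ce^{-\epsilon|\xi|}$ in a conic neighborhood of $\xi_0$. Finitely many such cones cover all directions. Therefore $g$ is holomorphic and bounded by some $C_0\ge1$ for $|\lambda|\le1/2$ and complex $|x|<r_1$. The constants come from finitely many strict inequalities (\ref{E:phase}), so they have the stated uniformity.

Now write $g=\sum g_k(x)\lambda^k$. We have $|g_k|\le C_0$ for real $x$, and $|g_k|\le2^kC_0$ for complex $|x|<r_1$. The two-constants theorem in a half-disc of the line $\re x+\C\,\im x$ gives
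$$|g_k(x)|\le C_0e^{C_1k|\im x|},\qquad|x|<r_1/4,$$
where $C_1$ depends only on $r_1$. So the series converges for $C_1|\im x|<\im\theta$, and there $|g|\le C_0/(1-e^{C_1|\im x|-\im\theta})$. The same applies to $g^N$, with $C_0^N$ in place of $C_0$. Letting $N\to\infty$, we get $|g|\le C_0$ in a wedge $W_{2\varepsilon}$.

Finally, let points $(e^{i\theta_j},x_j)\in W_\varepsilon$ tend to a point $P$ of the edge. The functions $y\mapsto g(e^{i\theta_j},\re x_j+y\,\im\theta_j)$ are uniformly bounded for $|y|<2\varepsilon$, and tend to $g(P)$ for real $y$. By Vitali's theorem they converge uniformly for $|y|\le\varepsilon$. This proves the continuity. $\Box$

\begin{lemma}\label{L:turn}
Let $f\in C(M)$ extend in all lines of $\cL_V$, where $V\subset\overline\Omega$. Let $a\in V\cap\Omega$, and let $L\ni a$ be a line such that $L\cup V$ lies in no complex hyperplane. Then $g_a$ satisfies the conditions of Lemma \ref{L:wedge}. In particular, $F_a$ is real-analytic near $D\times\{0\}$.
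\end{lemma}

\pf
Given $\xi$, regard $\xi\cdot x$ as a real linear function of $w$. By the assumption, there is a point $c=(c_1,c')\in V$ such that this function does not vanish identically on $\C c'$. In particular $c\notin L$.

Near $p=(\zeta,0)\in\partial D$, take the $c$-coordinates as $(s,q)$. Then (a) holds. Put $N(\zeta)=\sum\rho_{z_j}(p)(c_j-p_j)$. The vector $\partial/\partial s$ is the positive tangent to the boundary of the section through $c$ and $p$. So it is a positive multiple of $i(c-p)/N(\zeta)$, and $\partial w/\partial s$ is a positive multiple of
$$\frac{i\,c'}{N(\zeta)(\zeta-\alpha)} .$$
By (\ref{E:convex}), $\re N<0$. Hence the denominator has winding number $1$ along $\partial D$, and its argument takes all values. Thus (b) holds at some $p$. $\Box$

\begin{lemma}\label{L:ellipse}
If $\partial D$ is an ellipse and not a circle, then no pair $\alpha\ne\beta$ in $D$ is exceptional.
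\end{lemma}

\pf
We may write $\partial D$ as $\zeta=\lambda+t/\lambda$, $|\lambda|=1$, with $0<t<1$. Then $S=1/\lambda+t\lambda$. So $\sigma_0^k$ is a nonconstant rational function of $\lambda$, invariant under $\lambda\mapsto1/(t\lambda)$. If it were meromorphic in $\zeta\in D$, it would also be invariant under $\lambda\mapsto t/\lambda$, and hence under $\lambda\mapsto t^2\lambda$. This is impossible. $\Box$

\section{Proof of Theorem \ref{T:main}}\label{S:main}

{\bf Statement 1.}
Let $f$ be real-analytic. Then the boundary function $g_a(e^{i\theta},x)$ is holomorphic for small complex $x$ and small $|\im\theta|$. Its negative Fourier coefficients vanish for real $x$, and hence for complex $x$. So $F_a$ is real-analytic near $\overline D\times\{0\}$, and the same holds for $F_b$.

Near a point of $\partial D\setminus\{\alpha,\beta\}$, both sides of (\ref{E:id}) equal $f$ when $\zeta\in\partial D_w$ and $\widetilde w=\overline w$. These points form a maximally real submanifold, so (\ref{E:id}) holds identically there. By Lemma \ref{L:jets}, $f$ coincides with a holomorphic function on an open part of $M$. Since $M$ is connected and $f$ is real-analytic, $f$ satisfies the tangential Cauchy--Riemann equations on all of $M$. By the Severi--Bochner extension theorem, $f\in A(M)$.

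\medskip\noindent{\bf Statement 2.}
Let $a,b\in V\cap\Omega$ be a non-exceptional pair. Lemma \ref{L:turn} applies to every line through $a$, so $F_a$ is real-analytic in $\Omega\setminus\{a\}$. For the line $L$ joining $a$ and $b$, the same lemma extends $g_a$ and $g_b$ to a wedge $W_\varepsilon$.

Let $\Theta$ be the transition map from the $a$-coordinates to the $b$-coordinates, continued holomorphically. We normalize the Riemann maps at the same point, so that $\Theta(\theta,0)=(\theta,0)$. Then $d\Theta$ preserves the vector $\partial/\partial\theta$ at the points of $\partial D$. Hence, near such a point, $\Theta$ maps a sufficiently narrow wedge into $W_\varepsilon$. There the function $g_a-g_b\circ\Theta$ is holomorphic, continuous up to the edge, and zero on the edge. For real $x$ it vanishes by the boundary uniqueness theorem in $\theta$. So it vanishes identically.

In the variables $(\zeta,w,\widetilde w)$, the map $\Theta$ is $(\zeta,\tau w,\sigma\widetilde w)$, because the two maps are holomorphic and agree on $M$. Thus (\ref{E:id}) holds. By Lemma \ref{L:jets}, $F_a$ is holomorphic on an open set. Being real-analytic, it is holomorphic in $\Omega\setminus\{a\}$, and so $f\in A(M)$.

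\medskip\noindent{\bf Statement 3.}
Parametrize the line by $z=a+\zeta(b-a)$. The moments
$$m_j(a,b)=\int_{\partial D}\Big(\frac{\overline\zeta}{\overline\zeta-1}\Big)^k\zeta^j\,d\zeta,\qquad j\ge0,$$
are real-analytic on the connected set $X=\{(a,b)\in\Omega^2:a\ne b\}$. The function $\sigma_0^k$ continues to $D$ with at most $d$ poles if and only if its product with a nonzero polynomial of degree at most $d$ continues holomorphically. This means that all minors of order $d+1$ of the matrix $(m_{i+j})$, $0\le i\le d$, $j\ge0$, vanish. So the exceptional pairs form the union of real-analytic sets $E_{k,d}\subset X$. We suppose that some $E_{k,d}$ equals $X$, and show that $\Omega$ is an affine ball.

The points $p\in M$ where the second fundamental form is positive definite form a nonempty open set. Take such a point, the inner normal $\nu$, and a complex tangent vector $v\ne0$. As $\epsilon\to0$, the sections of $\Omega$ by the lines $\zeta\mapsto p+\epsilon^2\nu+\epsilon\zeta v$ converge smoothly to the ellipse
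$$|\zeta|^2\sum\rho_{z_j\overline z_l}(p)v_j\overline v_l+\re\Big(\zeta^2\sum\rho_{z_jz_l}(p)v_jv_l\Big)<\mbox{const}.$$
Fix two points of this ellipse. The vanishing of the minors passes to the limit, so the two points form an exceptional pair. By Lemma \ref{L:ellipse}, the ellipse is a disc. Thus
\begin{equation}\label{E:Q}
\sum\rho_{z_jz_l}(p)v_jv_l=0\quad\mbox{for all complex tangent vectors }v .
\end{equation}
It is known that a hypersurface of class $C^3$ which is not Levi-flat and satisfies (\ref{E:Q}) at every point lies in a Hermitian quadric \cite{DT,Bo}. So an open part of $M$, and then by analyticity all of $M$, lies in a Hermitian quadric. Since $M$ is compact, $\Omega$ is an affine ball. Theorem \ref{T:main} is proved.

\medskip\noindent{\bf Proof of Corollary \ref{C:main}.}
For affine balls the assertions are proved in \cite{A,B1,G2}. For other domains, the first assertion follows from Theorem \ref{T:main}.

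Let $\Omega$ be a real ellipsoid which is not an affine ball. The quadratic part of its equation is a Hermitian form plus $\re Q(z)$, where $Q\not\equiv0$ is a holomorphic quadratic form. A section in a direction $v$ is a disc only if $Q(v)=0$. If $a_0,\dots,a_n$ are affinely independent, then by polarization $Q(a_i-a_j)\ne0$ for some $i,j$. The pair $(a_i,a_j)$ is not exceptional by Lemma \ref{L:ellipse}, and statement 2 applies. $\Box$

\section{Proof of Theorem \ref{T:alg} in dimension two}\label{S:two}

Let $P(z,\overline z)$ be a real polynomial vanishing on $M$. We call a pair $a\ne b$ in $\Omega$ {\it branched} if:

(i) $dP$ does not vanish identically on $\partial D$;

(ii) the algebraic function $S$, continued from $\partial D$ inside $D$, has a branch point $\zeta_*\in D\setminus\{\alpha,\beta\}$ at which its value, finite or not, differs from $\overline\alpha$ and $\overline\beta$.

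\begin{proposition}\label{P:two}
If $n=2$ and the pair $(a,b)$ is branched, then $\cL_{\{a,b\}}$ is sufficient for continuous functions.
\end{proposition}

Let $f$, $|f|\le1$, extend in the lines of $\cL_{\{a,b\}}$. Now $F_a$ and $F_b$ need not be smooth on $L$, and we study them as $w\to0$. In this section $x=(x_1,x_2)$ denotes the logarithmic coordinates,
$$w=e^{x_1+ix_2},\qquad\widetilde w=e^{x_1-ix_2},$$
and we put $u_a(\zeta,x)=F_a(\zeta,w)$, $u_b(\zeta,x)=F_b(\zeta,w)$. The map $(w,\widetilde w)\mapsto(\tau w,\sigma\widetilde w)$ becomes
$$\Phi(\zeta,x)=x+\delta(\zeta)+O(|w|+|\widetilde w|),\qquad
\delta=\Big(\frac{\log\tau+\log\sigma_0}2,\ \frac{\log\tau-\log\sigma_0}{2i}\Big).$$
On $\partial D$ we have $\delta=(\log|\tau|,\arg\tau)$. Since $\alpha,\beta\in D$, this function is single-valued there, and it traces a Jordan curve in $\R^2$.

The function $\cS$ is a root of the polynomial equation
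\begin{equation}\label{E:alg}
P\big(\zeta,\,w(\zeta-\alpha),\,\cS,\,\widetilde w(\cS-\overline\alpha)\big)=0.
\end{equation}
By (i) and transversality, this root is simple for $w=\widetilde w=0$ and generic $\zeta$. Hence there is a finite set $Z$ such that $\Phi$ continues analytically, for small $w,\widetilde w$, along every path in $D\setminus Z$.

\medskip\noindent{\bf Step 1. Extension to tubes.}
Consider $g_a(\lambda,x^0+x)$, where $x^0$ is real. As $x_1^0\to-\infty$, the transition map $\Theta$ to the $b$-coordinates, translated by $x^0$, converges uniformly in a complex neighborhood to
$$(\theta,x)\mapsto(\theta,x+\delta(\theta)),\qquad\delta(\theta):=\delta(\varphi(e^{i\theta},0)).$$
Take the $b$-coordinates as $(s,q)$. In the limit, $\partial x/\partial s=-\delta'(\theta)$. A Jordan curve lies on no straight line, so $\xi\cdot\delta'$ takes both signs for every $\xi\ne0$. Thus Lemma \ref{L:wedge} applies uniformly in $x^0$, and the same is true with $a$ and $b$ interchanged. We conclude that $g_a$ and $g_b$ are holomorphic and bounded for
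\begin{equation}\label{E:longwedge}
\re x_1<-C,\qquad|\im x|<\varepsilon\min(1,\im\theta),
\end{equation}
and continuous up to the edge.

For $\zeta_0\in D$, let $Y_a(\zeta_0)$ be the set of $\eta\in\R^2$ such that $u_a$ extends to a bounded holomorphic function in some set
$$\{\zeta\in U,\ \re x_1<-C,\ \im x\in Y\},$$
where $U$ is a neighborhood of $\zeta_0$ and $Y$ is a convex open set containing $0$ and $\eta$. These extensions agree on overlaps. The set of pairs $(\zeta_0,\eta)$ is open, and it contains $D\times\{0\}$ by (\ref{E:longwedge}). Put
$$h_a(\zeta,\xi)=\sup\{\xi\cdot\eta:\ \eta\in Y_a(\zeta)\}.$$
For $\xi\ne0$, this function is positive and lower semicontinuous. We define $Y_b$ and $h_b$ in the same way. The next lemma is a variant of Bochner's tube theorem and of Kiselman's minimum principle \cite{K}.

\begin{lemma}\label{L:tube}
The sets $Y_a(\zeta)$ are convex. For every $\xi\ne0$, the function $h_a(\cdot,\xi)$ is superharmonic in $D$ or identically $+\infty$. The same holds for $Y_b$ and $h_b$.
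\end{lemma}

\pf
Let $\gamma\subset D$ be a circle centered at $\zeta_0$, and let $\overline h(\xi)$ be the mean of $h_a(\cdot,\xi)$ over $\gamma$. We claim that $\eta_0\in Y_a(\zeta_0)$ whenever $\xi\cdot\eta_0<\overline h(\xi)$ for all unit vectors $\xi$. Applied to small circles, the claim gives the convexity. It also gives $h_a(\zeta_0,\xi)\ge\overline h(\xi)$, because the positive, sublinear, lower semicontinuous function $\overline h$ is the support function of the set of such $\eta_0$.

To prove the claim, fix a unit vector $\xi$. Choose a step function $\eta(\zeta)$ on $\gamma$, with $\eta(\zeta)\in Y_a(\zeta)$ on the closure of each step, such that the mean of $\xi\cdot\eta(\zeta)$ exceeds $\max(0,\xi\cdot\eta_0)$. Finitely many step functions serve all unit vectors $\xi$, with a common margin $3\epsilon>0$. Let $K$ be a strict upper bound for their lengths and for $|\eta_0|$.

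Apply (\ref{E:fbi}) to $u_a(\zeta,\cdot)$ with $R$ large, $\kappa=1/(4R)$, and any real $x^0$ with $x_1^0<-C-R$. Let $\zeta\in\gamma$, $|\re x-x^0|<1$ and $|\im x|<K$. Shift the contour by $y\mapsto y+i\chi(y)\eta(\zeta)$, where the cutoff $0\le\chi\le1$ equals $1$ for $|y-x^0|\le R/2$ and vanishes for $|y-x^0|=R$. Where $\chi=1$, the real part of the exponent is at most
$$\xi\cdot(\im x-\eta(\zeta))+|\xi|K^2/R .$$
Elsewhere it is at most $|\xi|\big(2K+K^2/R-(R/2-1)^2/(4R)\big)$, which is smaller for large $R$. So, for large $R$,
$$\log|Tu_a(\zeta,x,\xi)|\le C'+\xi\cdot(\im x-\eta(\zeta))+\epsilon|\xi|,\qquad\zeta\in\gamma,$$
where $C'$ does not depend on $x^0$ or $\xi$. The left hand side is subharmonic in $\zeta$ inside $\gamma$. Therefore $|Tu_a|\le e^{C'-\epsilon|\xi|}$ for $\zeta$ near $\zeta_0$ and $\im x$ near the segment $[0,\eta_0]$. The inversion formula gives $\eta_0\in Y_a(\zeta_0)$. $\Box$

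\medskip\noindent{\bf Step 2. The identity near $\partial D$.}
For a given branch of $\Phi$, we call a point $\zeta_0$ {\it good} if $\im\delta(\zeta_0)\in Y_b(\zeta_0)$ and
\begin{equation}\label{E:uid}
u_a(\zeta,x)=u_b(\zeta,\Phi(\zeta,x))
\end{equation}
for $\zeta$ near $\zeta_0$ and real $x$ with $x_1$ sufficiently negative. We show that good points exist.

We use Epstein's edge-of-the-wedge theorem \cite{E,R2}. It says that holomorphic functions in two truncated convex wedges, with the same continuous boundary values on the edge, have a common extension to a truncated wedge whose cone is any prescribed relatively compact subcone of the convex hull of the two cones. The edge may have to be slightly shrunk. The new wedge does not depend on the functions. Applying this to $1/(g-c)$ for large constants $|c|$, we see that the extension is bounded by the supremum of the original functions.

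Work in the $b$-coordinates near $(\theta_0,x^0)$. By (\ref{E:longwedge}), $g_b$ is holomorphic in a wedge with the axis $(1,0)$, and $g_a\circ\Theta^{-1}$ is holomorphic in a wedge with the axis $(1,\delta'(\theta_0))$. Both have the boundary value $f$, and the sizes of the wedges are uniform as $x_1^0\to-\infty$. Hence they have a common bounded extension to a wedge of uniform size whose open convex cone contains both axes. For $\theta=\theta_0+id$ with small $d>0$, we have $\im\delta(\theta)=d\,\delta'(\theta_0)+O(d^2)$. So the section of the cone at the height $d$ contains both $0$ and $\im\delta(\theta)$. Thus the point $\varphi(e^{i\theta},0)$ is good.

\medskip\noindent{\bf Step 3. Propagation.}
At a good point we have
\begin{equation}\label{E:shift}
Y_b(\zeta)=Y_a(\zeta)+\im\delta(\zeta),\qquad h_b(\zeta,\xi)=h_a(\zeta,\xi)+\xi\cdot\im\delta(\zeta).
\end{equation}
Indeed, the set $Y_b-\im\delta$ is convex and contains $0$, so (\ref{E:uid}) shows that it lies in $Y_a$. In particular $-\im\delta\in Y_a$. Then the identity $u_b=u_a\circ\Phi^{-1}$ gives the opposite inclusion.

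Continue $\Phi$ along a polygonal path in $D\setminus Z$ starting at a good point. We claim that all points of the path are good. The good points form an open set, so otherwise there is a first point $\zeta_1$ which is not good. Near $\zeta_1$ we have $h_a\ge r>0$ for all unit vectors $\xi$. By (\ref{E:shift}), $h_b\ge\xi\cdot\im\delta+r$ on the part of the path just before $\zeta_1$. A segment is non-thin at its endpoint \cite[\S3.8]{Ra}, so by Lemma \ref{L:tube} the same inequality holds at $\zeta_1$. Since $Y_b(\zeta_1)$ is convex, it contains $\im\delta(\zeta_1)$. Both sides of (\ref{E:uid}) are now holomorphic near $\zeta_1$, and they agree at the nearby good points. Hence $\zeta_1$ is good, a contradiction.

\medskip\noindent{\bf Step 4. Monodromy.}
Continue $\Phi$ to a small punctured disc $0<|\zeta-\zeta_*|\le\varrho_0$ about the branch point. Denote the resulting branch by $\Phi_-$, and its continuation once around $\zeta_*$ by $\Phi_+$. By (ii), $\log\tau$ is holomorphic at $\zeta_*$, while $\log\sigma_0$ is a bounded Puiseux series which is not single-valued. The increment $\omega(\zeta)$ of $\log\sigma_0$ therefore satisfies
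$$|\omega(\zeta)|\asymp|\zeta-\zeta_*|^{\nu}\quad\mbox{for some }\nu>0,$$
and $\delta_+-\delta_-=(\omega/2,\,i\omega/2)$.

By Step 3, (\ref{E:shift}) holds for both branches. For $\xi\ne0$, the harmonic function $\xi\cdot\im(\delta_+-\delta_-)$ is nonconstant. This forces $h_a(\cdot,\xi)=h_b(\cdot,\xi)=+\infty$ on an open set, and hence in $D$. Thus
\begin{equation}\label{E:all}
Y_a(\zeta)=Y_b(\zeta)=\R^2,\qquad\zeta\in D.
\end{equation}

\medskip\noindent{\bf Step 5. End of the proof.}
Near $\zeta_*$, the roots $S_\pm$ and the reciprocal of the $\cS$-derivative of (\ref{E:alg}) at these roots are bounded by a negative power of $|\zeta-\zeta_*|$. So, after decreasing $\varrho_0$, the implicit function theorem gives an $N$ such that both branches of $\log\sigma$ are holomorphic and satisfy
$$\log\sigma=\log\sigma_0+O(|\zeta-\zeta_*|^{2\nu})\qquad\mbox{for }|w|,|\widetilde w|<|\zeta-\zeta_*|^N.$$
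By (\ref{E:all}) and analytic continuation, (\ref{E:uid}) holds for both branches in the part of this region where $|\im x|<10$ and $\re x_1<-C$. Here $C$ does not depend on $\zeta$.

Let $|\zeta-\zeta_*|=\varrho$ be small, and let $x^0$ be real with $e^{x_1^0}=\varrho^{N+1}$. Keep $\zeta$ and $\log w=x_1^0+ix_2^0$ fixed, and let $X=\log\widetilde w$ vary near $X^0=x_1^0-ix_2^0$. The two maps $\Phi_\pm$ multiply $w$ by the same factor $\tau$. Hence $\Psi=\Phi_-^{-1}\circ\Phi_+$ acts only on $X$, and
$$\Psi(X)=X+\omega(\zeta)+O(\varrho^{2\nu}),\qquad u_a\circ\Psi=u_a,\qquad|X-X^0|<3 .$$
The $\Psi$-orbit of $X^0$ contains at least $c\varrho^{-\nu}$ distinct points of the disc $|X-X^0|<1$, and $u_a$ takes the same value at all of them. Put $v=\partial u_a/\partial X$. Since $u_a$ is bounded, the Schwarz lemma gives
$$|v(\zeta,x^0)|\le C\,3^{-c\varrho^{-\nu}},\qquad|\zeta-\zeta_*|=\varrho .$$
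The function $v$ is holomorphic in $\zeta$ and uniformly bounded for $|\zeta-\zeta_*|\le\varrho_0$. By the three circles theorem, $|v|\le C\exp(-\varrho^{-\nu/2})$ for $|\zeta-\zeta_*|\le\varrho_0/2$. In other words, with $\nu'=\nu/(2N+2)$,
$$|v(\zeta,x)|\le C\exp(-e^{-\nu'x_1}),\qquad x\mbox{ real},\quad x_1\to-\infty .$$

Fix such a $\zeta$ and a real $x_2$. By (\ref{E:all}), $v$ is holomorphic and bounded in $x_1$ in a half-strip $|\im x_1|<\pi/\nu'$, $\re x_1<-C$. In the variable $t=e^{-\nu'x_1/2}$, it is bounded in a right half-plane and is $O(e^{-t^2})$ on the positive axis. By the Phragm\'en--Lindel\"of principle, $v\equiv0$.

Thus $F_a$ is holomorphic on an open subset of $\Omega\setminus L$. By Lemma \ref{L:turn} with $V=\{a,b\}$, applied to the lines through $a$ other than $L$, it is real-analytic on the connected set $\Omega\setminus L$. So it is holomorphic there, and $f\in A(M)$. Proposition \ref{P:two} is proved.

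\section{Proof of Theorem \ref{T:alg} in arbitrary dimension}\label{S:any}

Take $P\ne0$ of the least possible degree. Then $dP\not\equiv0$ on $M$, and by analyticity (i) holds for almost every pair. If $S$ is meromorphic in $D$, then every pair on the line $L$ is exceptional. By statement 3 of Theorem \ref{T:main}, this happens only for a null set of lines. On any other line, the algebraic function $S$ has a branch point in $D$ by the monodromy theorem, and (ii) holds for almost all $\alpha,\beta$. Thus almost every pair is branched.

Let $(a,b)$ be branched, and let $f$ extend in the lines of $\cL_{\{a,b\}}$. Conditions (i) and (ii) are inherited by the section of $\Omega$ by any complex 2-plane $\Pi\supset L$. By Proposition \ref{P:two}, $F_a$ extends holomorphically to each $\Pi\cap\Omega$. In particular, $F_a$ is holomorphic on the lines through $a$ and on the lines through $b$. So, in the sense of distributions in $\Omega\setminus L$,
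\begin{equation}\label{E:radial}
\sum_j(\overline z_j-\overline c_j)\frac{\partial F_a}{\partial\overline z_j}=0,\qquad c=a,\,b .
\end{equation}

\medskip\noindent{\bf Statement 1.}
For almost every $n$-tuple, the points are affinely independent and all pairs $(a_1,a_j)$, $j\ge2$, are branched. Then $F_{a_1}$ satisfies (\ref{E:radial}) with $c=a_1,\dots,a_n$. Outside the hyperplane through these points, the vectors $z-a_j$ form a basis of $\C^n$. Hence $F_{a_1}$ is holomorphic there, and $f\in A(M)$.

\medskip\noindent{\bf Statement 2.}
If $f$ is $C^\infty$, then so is $F_a(\zeta,w)$, by the Cauchy formula. For fixed $\zeta\in D$, this function is holomorphic on the complex lines through $w=0$. By Forelli's theorem \cite[4.4.5]{R1}, it is holomorphic in $w$ near $0$. Write $z'=t(1,v)$, so that $v\in\C^{n-2}$ labels the planes $\Pi$. The derivatives $\partial F_a/\partial\overline v_j$ are holomorphic in $(\zeta,t)$ on $(\Pi\cap\Omega)\setminus L$ and vanish on an open part of this set. Hence they vanish identically, and $f\in A(M)$.

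\medskip\noindent{\bf Statement 3.}
Any $n-1$ points lie in an affine subspace $\{\ell_1=\ell_2=0\}$ of codimension two. Put
$$f=\ell_1^{\,k+1}\cdot\frac{\overline\ell_1\ell_2}{|\ell_1|^2+|\ell_2|^2},$$
with $f=0$ on the subspace. This function is of class $C^k$. The second factor is constant on each line meeting the subspace in one point, so $f$ extends in all lines meeting the subspace.

At a point $p\in M$ where $\ell_1\ell_2\ne0$, the form $\overline\partial f$ is a nonzero multiple of $d\,\overline{(\ell_2/\ell_1)}$. If $f$ satisfied the tangential Cauchy--Riemann equations at $p$, the complex tangent hyperplane at $p$ would contain the subspace, and hence a point of $\Omega$. This contradicts (\ref{E:convex}). Theorem \ref{T:alg} is proved.

\section{Proof of Theorem \ref{T:counter}}\label{S:counter}

Let $e_1,\dots,e_n$ be the standard basis of $\C^n$. Put
$$\ell(z)=1-\frac{z_1+\dots+z_n}n,\qquad E=\{|z|<|\ell(z)|\},\qquad V=\{0,ne_1,\dots,ne_n\}.$$
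The domain $E$ is an affine ball containing $0$. On $\partial E$, consider the functions
$$t_k=|z_k|^2/|z|^2=|z_k/\ell|^2,\qquad t_1+\dots+t_n=1 .$$
They are constant on $L\cap\partial E$ for every $L\in\cL_V$. For the lines through $0$ this is clear. On a line through $ne_j$, the ratios $z_k/\ell$ with $k\ne j$ are constant, and $t_j$ is determined by the other $t_k$.

Let $K=\{z\in\partial E:\ t_k\ge1/(2n)\mbox{ for all }k\}$. Take a smooth real function $f\not\equiv0$ on $\partial E$ which depends only on $t_1,\dots,t_n$ and is supported in $K$.

Write $E=\{rv:\ |v|=1,\ 0\le r<R_0(v)\}$. The radial projection of $K$ to the unit sphere contains none of the vectors $e_j$. Hence there is a smooth function $R\ge R_0$ on the sphere such that $R=R_0$ near this projection and $R(e_j)>n$ for all $j$. The domain
$$\Omega=\{rv:\ |v|=1,\ 0\le r<R(v)\}$$
is smoothly bounded and star-shaped, contains $V$, and coincides with $E$ near $K$. Extend $f|_K$ by zero to a $C^\infty$ function on $\partial\Omega$, again denoted by $f$.

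Let $L\in\cL_V$. If $L$ misses $K$, then $f=0$ on $L\cap\partial\Omega$. Otherwise the whole set $L\cap\partial E$ lies in $K$, and $f$ is constant on it. Then $L\cap\overline E$ is both open and closed in $L\cap\overline\Omega$. We extend $f$ by this constant to $L\cap\overline E$, and by zero to the rest of $L\cap\overline\Omega$. Thus $f$ extends in all lines of $\cL_V$. But $f$ is real and nonconstant, so $f\notin A(\partial\Omega)$. $\Box$

\section{Concluding remarks}\label{S:concl}
\begin{itemize}
\item
The words ``almost every'' cannot be omitted in statement 1 of Theorem \ref{T:alg}. Let $\Omega$ be circular about $a_1=0$, for instance $\Omega=\{\sum|z_j|^4<1\}$, and let $a_1,\dots,a_n\in\Omega$ be affinely independent. Let $\ell\ne0$ be a linear form vanishing at all $a_j$. Let $\ell_1$ be an affine function with $\ell_1(0)=1$ which vanishes at $a_2,\dots,a_n$. Following Globevnik's example for the ball \cite{G1}, put $f=\ell^2\,\overline\ell_1/\overline\ell$, with $f=0$ where $\ell=0$. Off the hyperplane $\ell=0$, the ratio $\overline\ell_1/\overline\ell$ is constant on the lines through $a_2,\dots,a_n$, and is an affine function of $\lambda$ on the circles $\{\lambda z:|\lambda|=1\}$. So $f$ extends in all lines through the $n$ points. The argument at the end of Section \ref{S:any} shows that $f\notin A(M)$.

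\item
We do not know whether the exceptional pairs really have to be excluded in Theorem \ref{T:main}. They need not be for the ball, where every pair is exceptional. Thus the conjecture of \cite{A} is false in general and true for convex real-analytic domains with generic points. It remains open for convex domains with special positions of the points, or with boundaries that are merely smooth. The counterexample of Section \ref{S:counter} depends on disconnected linear sections and does not bear on these cases.

\item
In Theorem \ref{T:alg}, algebraicity serves only to continue $\cS$ up to a branch point and to estimate it there. It would be interesting to prove the theorem for all real-analytic boundaries, for which the Schwarz function may have a natural boundary inside $D$.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{A} M. L. Agranovsky, {\em Holomorphic extension from the unit sphere in $\C^n$ into complex lines passing through a finite set}, arXiv:0910.3592.
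\bibitem{AS} M. L. Agranovsky and A. M. Semenov, {\em Boundary analogues of the Hartogs theorem}, Siberian Math. J. 32 (1991), 137--139.
\bibitem{AV} M. L. Agranovsky and R. E. Val'sky, {\em Maximality of invariant algebras of functions}, Siberian Math. J. 12 (1971), 1--7.
\bibitem{B1} L. Baracco, {\em Separate holomorphic extension along lines and holomorphic extension from the sphere to the ball}, Amer. J. Math. 135 (2013); arXiv:1003.4705.
\bibitem{B2} L. Baracco, {\em Holomorphic extension from a convex hypersurface}, arXiv:0911.1521.
\bibitem{BP} L. Baracco and S. Pinton, {\em Testing families of analytic discs in the unit ball}, arXiv:2107.08420.
\bibitem{Bo} M. Bolt, {\em The M\"obius geometry of hypersurfaces}, Michigan Math. J. 56 (2008), 603--622.
\bibitem{DT} J. Detraz and J.-M. Tr\'epreau, {\em Une caract\'erisation des quadriques hermitiennes dans $\C^n$}, J. Analyse Math. 55 (1990), 51--58.
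\bibitem{E} H. Epstein, {\em Generalization of the ``edge-of-the-wedge'' theorem}, J. Math. Phys. 1 (1960), 524--531.
\bibitem{G1} J. Globevnik, {\em Small families of complex lines for testing holomorphic extendibility}, Amer. J. Math. 134 (2012); arXiv:0911.5088.
\bibitem{G2} J. Globevnik, {\em Meromorphic extensions from small families of circles and holomorphic extensions from spheres}, Trans. Amer. Math. Soc. 364 (2012); arXiv:1101.0136.
\bibitem{H} L. H\"ormander, {\em The analysis of linear partial differential operators I}, Springer, Berlin, 1990.
\bibitem{K} C. O. Kiselman, {\em The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.
\bibitem{KM1} A. M. Kytmanov and S. G. Myslivets, {\em Holomorphic extension of functions along finite families of complex straight lines in an $n$-circular domain}, Siberian Math. J. 57 (2016), 618--631.
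\bibitem{KM2} A. M. Kytmanov and S. G. Myslivets, {\em Multidimensional boundary analog of the Hartogs theorem in circular domains}, J. Sib. Fed. Univ. Math. Phys. 11 (2018), 79--90.
\bibitem{L} M. G. Lawrence, {\em The $L^p$ CR Hartogs separate analyticity theorem for convex domains}, Math. Z. 288 (2018).
\bibitem{Ra} T. Ransford, {\em Potential theory in the complex plane}, Cambridge University Press, 1995.
\bibitem{R1} W. Rudin, {\em Function theory in the unit ball of $\C^n$}, Springer, New York, 1980.
\bibitem{R2} W. Rudin, {\em Lectures on the edge-of-the-wedge theorem}, CBMS Regional Conference Series 6, Amer. Math. Soc., 1971.
\bibitem{St} E. L. Stout, {\em The boundary values of holomorphic functions of several complex variables}, Duke Math. J. 44 (1977), 105--108.
\end{thebibliography}
\end{document}
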